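\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Steinberg algebras with at most countably many irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any ample groupoid, not necessarily Hausdorff or second countable, and let $K$ be a field with at least continuum many elements, such as $\mathbb{C}$. We prove that the Steinberg algebra $A_K(G)$ has at most countably many simple modules exactly when it has a smooth chain of ideals, of countable length, whose factors are countable direct sums of matrix rings over group algebras with the same property. Equivalently, the unit space is scattered, there are countably many orbits, and each isotropy group algebra has countably many simple modules. The same theorem is proved over every field for a class of groupoids that includes those of arbitrary graphs and of finitely aligned higher-rank graphs, as well as all actions of abelian or locally finite groups. The theorem of Ara and Rangaswamy on Leavitt path algebras is a special case.
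\end{abstract}

\section{Introduction}

The algebra $A_K(G)$ of an ample groupoid was introduced in \cite{S1} and \cite{CFST}. Group algebras, inverse semigroup algebras, Leavitt path algebras and Kumjian--Pask algebras are all of this form. Chen \cite{C} obtained simple modules over a Leavitt path algebra from sinks and infinite paths. For a general groupoid, the corresponding modules are those induced from isotropy groups, constructed by Steinberg \cite{S1}.

Following Ara and Rangaswamy \cite{AR}, call a ring CIRT (of countable irreducible representation type) if it has at most countably many simple left modules up to isomorphism. Their main theorem concerns a graph $E$ of any size. It says that $L_K(E)$ is CIRT if and only if it has a countable smooth chain of graded ideals whose factors are countable direct sums of matrix rings over $K$ and $K[x,x^{-1}]$, with $K$ countable when $E$ has a cycle. Further estimates for the number of simple $L_K(E)$-modules, using ideas of Rosenberg \cite{Ro}, appear in \cite{R}. Versions for graph C$^*$-algebras and for graded modules are in \cite{RT} and \cite{RS}. For second countable groupoids, Clark, Steinberg and van Wyk \cite{CSW} describe the related CCR and GCR properties through orbits and isotropy groups.

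Here we extend the theorem of \cite{AR} from graphs to groupoids, again with no restriction on size. Write $\cc=2^{\aleph_0}$. Our structure theorem (Theorem \ref{main}) states that, for \emph{every} ample groupoid $G$ and every field with $|K|\geq\cc$, the algebra $A_K(G)$ is CIRT if and only if it has a smooth chain of ideals
\[
0=I_0<I_1<\cdots<I_\alpha<I_{\alpha+1}<\cdots<I_\tau=A_K(G) \tag{$*$}
\]
with $\tau$ countable, in which each factor is a countable direct sum of matrix rings over CIRT group algebras. This happens precisely when the unit space is scattered, the orbits are countable in number and the isotropy group algebras are CIRT. We prove the same over an \emph{arbitrary} field when $G$ satisfies a Condition (S), defined in Section 2. Every graph groupoid satisfies (S), so the theorem of \cite{AR} is included. We do not settle the remaining case, where $|K|<\cc$ and (S) fails.

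If $G$ is second countable, the theorem follows easily from Baire's theorem and induction from isotropy groups. The proof in \cite{AR} likewise counts tail-equivalence classes, which are orbits. This method cannot work in general: a group may act freely and transitively on the Cantor set, and then there is just one induced simple module. Nor does having few simple modules force such a chain in an arbitrary algebra. Cozzens \cite{Co} found simple domains, not division rings, with a single simple module, and the C$^*$-algebraic analogue, Naimark's problem, has a negative answer \cite{AW,O,Ta}.

We therefore attach simple modules to arbitrary compact sets of units (Section 3). Over a large field, we twist them by a transcendental parameter and separate them by their fields of definition. Under Condition (S), we separate them by their supports. We then treat algebras with finitely many simple modules, and show that over $\mathbb{C}$ the factors in $(*)$ are sums of matrix rings over $\mathbb{C}$ itself, provided the isotropy groups have at most $\cc$ elements.

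\section{Preliminaries}

Throughout, $G$ is an \emph{ample groupoid} with unit space $X$. Thus $X$ is locally compact Hausdorff, the source and range maps $s,r$ are local homeomorphisms, and the compact open bisections form a basis of $G$. The word \emph{bisection} always means a compact open one. A bisection $U$ defines a homeomorphism $x\mapsto U(x)$ from $s(U)$ to $r(U)$. For $Y\subseteq X$ we write $U(Y)$ for the image of $Y\cap s(U)$. The isotropy group at $x$ is $G_x^x$. An orbit is \emph{discrete} if it is so in the relative topology. A space is \emph{scattered} if each nonempty closed subset has an isolated point. Countable includes finite.

For a field $K$, the \emph{Steinberg algebra} $A=A_K(G)$ is the span of the characteristic functions $1_U$ of bisections, under convolution. We have $1_U1_V=1_{UV}$, and $A_k(G)\otimes_kK=A_K(G)$ for a subfield $k$. Modules are unitary left modules; inversion in $G$ shows that the side does not matter. We write $\nu(R)$ for the number of isomorphism classes of simple $R$-modules, and $M_\Lambda(R)$ for the ring of finitely supported $\Lambda\times\Lambda$ matrices. A chain of ideals is \emph{smooth} if it is well ordered and takes unions at limit ordinals.

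We use the following elementary part of the sheaf theory in \cite{S2}. The \emph{stalk} $M_x$ of an $A$-module $M$ at $x\in X$ is the quotient of $M$ by the vectors killed by $1_W$ for some compact open neighbourhood $W\subseteq X$ of $x$. The image of $v$ in $M_x$ is $v_x$. An arrow $g$ acts as an isomorphism $M_{s(g)}\to M_{r(g)}$ by $g\cdot v_{s(g)}=(1_Uv)_{r(g)}$, where $U$ is any bisection containing $g$. The set $\supp v=\{x:v_x\neq0\}$ is compact, is empty only for $v=0$, and satisfies
\[
\supp(1_Uv)=U(\supp v).
\]

A bisection $U$ \emph{matches} a compact set $F\subseteq X$ with a compact set $F'$ if $U(F)=F'\cap r(U)$. Matching is compatible with products, inverses and passage to smaller bisections. Let $H$ be an open subgroupoid of $G$ containing $X$. We call $F$ and $F'$ \emph{$H$-equivalent} if some bisection $U\subseteq H$ with $U(F)\neq\emptyset$ matches $F$ with $F'$.

\begin{definition}
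A nonempty compact set $F\subseteq X$ is \emph{paradoxical} for $H$ if there are bisections $V_0,V_1\subseteq H$, whose sources contain $F$, such that $V_0(F)$ and $V_1(F)$ are disjoint subsets of $F$. We call $H$ \emph{supramenable} if no such $F$ exists. The groupoid $G$ satisfies \emph{Condition (S)} if it has an open supramenable subgroupoid $H\supseteq X$ of \emph{countable index}, meaning that each fibre $s^{-1}(x)$ of $G$ is a union of countably many cosets $Hg$.
\end{definition}

The terminology comes from groups \cite{Rb,KMR}. Taking $H=X$ shows that every second countable ample groupoid satisfies (S). Other examples are given in Section 7.

\section{Simple modules attached to compact sets}

Fix a nonempty compact set $F\subseteq X$, not assumed invariant. Say that a bisection $U$ \emph{preserves} $F$ if it matches $F$ with itself, and in that case put
\[
U_F=U\cap s^{-1}(F)=U\cap r^{-1}(F).
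\]
The union $G_F$ of the sets $U_F$ is open in $r^{-1}(F)$. With the relative topology it is an ample groupoid with unit space $F$. The $U_F$ form a basis of bisections, and the functions $1_{U_F}$ span the unital algebra $A_K(G_F)$.

Let $N$ be a simple $A_K(G_F)$-module of \emph{full support}, that is, containing a vector with support $F$. Let $\mathcal{C}$ be the space of all functions $\phi$ on $r^{-1}(F)$ with $\phi(g)\in N_{r(g)}$. The algebra $A$ acts on $\mathcal{C}$ by the finite sums
\[
(a\phi)(g)=\sum_{r(h)=s(g)}a(h)\,\phi(gh).
\]
Right translation by a bisection is a homeomorphism between open subsets of $r^{-1}(F)$. Hence the functions $\phi$ for which $\{g:\phi(g)\neq0\}$ is nowhere dense form a submodule $\mathcal{C}_0$.

For $n\in N$, define $\hat n\in\mathcal{C}$ by $\hat n(g)=g\cdot n_{s(g)}$ for $g\in G_F$, and $\hat n(g)=0$ otherwise. If $U$ preserves $F$, then
\begin{equation}\label{hat}
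1_U\hat n=\widehat{1_{U_F}n}.
\end{equation}
Indeed, for $g\in r^{-1}(F)$ and $h\in U$ composable, $gh\in G_F$ if and only if $g\in G_F$, and in that case $h\in U_F$.

Define $M(F,N)$ to be the $A$-submodule of $\mathcal{C}/\mathcal{C}_0$ generated by the classes of the $\hat n$. On the open subset $F$ of $r^{-1}(F)$ we have $\hat n(x)=n_x$, so a vector with support $F$ has nonzero class. By \eqref{hat} and simplicity, $N$ embeds in $M(F,N)$, and the embedding preserves supports. We regard $N$ as a subspace of $M(F,N)$.

\begin{lemma}\label{cut}
For each nonzero $z\in M(F,N)$ there is a bisection $V$ such that $1_Vz\in N$ and $\supp(1_Vz)=F\cap r(V)\neq\emptyset$.
\end{lemma}

\begin{proof}
Represent $z$ by a finite sum $\phi=\sum_i\phi_i$ with $\phi_i=1_{U_i}\hat n_i$. Put $C_i=U_i(F)$. For $x\in C_i$, let $\sigma_i(x)$ be the arrow of $U_i^{-1}$ with source $x$. The set $O_i=G_F\,\sigma_i(C_i)$ is the union of the sets $UU_i^{-1}\cap r^{-1}(F)$ with $U$ preserving $F$. So it is open in $r^{-1}(F)$, and $s:O_i\to C_i$ is a surjective local homeomorphism. Also $\phi_i$ vanishes off $O_i$.

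We have $\phi(hg)=h\cdot\phi(g)$ for $h\in G_F$. Thus, for $g\in O_i$, we have $\phi(g)\neq0$ exactly when $s(g)$ lies in
\[
D_i=\{x\in C_i:\phi(\sigma_i(x))\neq0\}.
\]
Let $E_i$ be the interior of $\overline{D_i}$ relative to $C_i$, and put $E=\bigcup_i\overline{E_i}$. Since $\phi\notin\mathcal{C}_0$, the set $E$ is nonempty.

Among the open sets $W\subseteq X$ meeting $E$, choose one for which
\[
J=\{i:W\cap\overline{E_i}\neq\emptyset\}
\]
is as small as possible. For $i\in J$ we have $W\cap E\subseteq\overline{E_i}$, since otherwise $W\setminus\overline{E_i}$ would give a smaller set. So the sets $W\cap E_i$, $i\in J$, are dense and open in $W\cap E$, and they have a common point. Shrink $W$ to a compact open neighbourhood of that point such that $W\subseteq r(U_i)$ and $W\cap C_i\subseteq E_i$ for all $i\in J$. Then the sets $W\cap C_i$, $i\in J$, all equal the nonempty set $C=W\cap E$, and $W\cap D_i$ is dense in $C$. For $i\notin J$, the set $W\cap D_i$ is nowhere dense in $C_i$.

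Consider the open sets
\[
O=s^{-1}(W)\cap\bigcup_{i\in J}O_i,\qquad O'=s^{-1}(W)\cap\bigcup_{i\notin J}O_i .
\]
The set $\{\phi\neq0\}$ is dense in $O$ and nowhere dense in $O'$, so $O\cap O'=\emptyset$. Put $\psi=\sum_{i\in J}1_W\phi_i$. Then $\psi=\phi$ on $O$. The difference $1_W\phi-\psi$ equals $\phi$ on $O'$ and vanishes elsewhere, so it lies in $\mathcal{C}_0$.

Fix $j\in J$ and let $V=U_j^{-1}W$. For $i\in J$, the bisection $VU_i$ preserves $F$, because $W\cap C_i=W\cap C_j$. By \eqref{hat}, $1_V\psi=\hat n$ for some $n\in N$, and so $1_Vz=n$. Evaluating $1_V\psi$ at the points of $F$ gives $\supp n=V(W\cap D_j)$. This set is closed, and it is dense in $V(C)=F\cap r(V)$. Hence it equals $F\cap r(V)$.
\end{proof}

\begin{proposition}\label{induce}
The $A$-module $M(F,N)$ is simple. If $M(F',N')\cong M(F,N)$, then $F'$ and $F$ are $G$-equivalent. If in addition $F'=F$, then $N'\cong N$.
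\end{proposition}

\begin{proof}
By Lemma \ref{cut}, a nonzero submodule meets $N$ nontrivially. By \eqref{hat} it contains $N$, so it is all of $M(F,N)$.

Let $\theta:M(F',N')\to M(F,N)$ be an isomorphism, and let $n'\in N'$ have support $F'$. Apply Lemma \ref{cut} to $z=\theta(n')$. Since $\supp z=F'$, we obtain $V(F')=F\cap r(V)\neq\emptyset$. If $F'=F$, then $V$ preserves $F$, so $\theta$ maps the vector $1_Vn'\in N'$ to a nonzero vector of $N$. By \eqref{hat} and simplicity, $\theta$ restricts to an isomorphism $N'\to N$.
\end{proof}

For $F=\{x\}$ we have $G_F=G_x^x$, and the construction gives Steinberg's induced modules. Thus we recover the following consequence of \cite{S1}.

\begin{corollary}\label{lower}
$\nu(A)\geq\sum_x\nu(KG_x^x)$, where $x$ runs through a set of orbit representatives. In particular, if $A$ is CIRT, then $G$ has countably many orbits and every $KG_x^x$ is CIRT.
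\end{corollary}

Suppose that all orbits of $G_F$ are dense in $F$. Then the module $C(F,K)$ of locally constant functions is simple and of full support. Indeed, a nonzero submodule contains the characteristic function of a nonempty clopen set, and $F$ is a finite disjoint union of translates of clopen subsets of that set. We then write $M_F=M(F,C(F,K))$. For Leavitt path algebras, related modules generated by indicator functions are studied in \cite{PR}.

\section{Steinberg algebras of countable irreducible representation type}

The main theorem will follow from two propositions, each showing that a non-discrete orbit produces many simple modules. Both start from a construction that goes back to Glimm \cite{Gl}. Let $\Xi=(\mathbb{Z}/2)^{\mathbb{N}}$, and let $\Delta\subseteq\Xi$ be the subgroup of finitely supported sequences, with standard basis $\gamma_1,\gamma_2,\dots$.

\begin{lemma}\label{dyadic}
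Let $H\supseteq X$ be an open subgroupoid with a non-discrete orbit. There are a nonempty compact set $Z\subseteq X$, an action of $\Delta$ on $Z$, and a continuous map $\pi=(\pi_n):Z\to\Xi$ with $\pi(\delta z)=\pi(z)+\delta$. Moreover, $\gamma_n$ acts through a bisection $Q_n\subseteq H$ whose source contains $Z$, and the bisections $(Q_n)_Z$ are commuting involutions.
\end{lemma}

\begin{proof}
Let $x$ be a point that is not isolated in its $H$-orbit, and let $W_0$ be a compact open neighbourhood of $x$. Recursively, choose a bisection $U_n\subseteq H$ such that $W_n=s(U_n)$ contains $x$, and $W_n$ and $r(U_n)$ are disjoint subsets of $W_{n-1}$. For $\epsilon\in\{0,1\}^n$ put
\[
U_\epsilon=U_1^{(\epsilon_1)}\cdots U_n^{(\epsilon_n)},\qquad\text{where }U_i^{(0)}=W_i,\quad U_i^{(1)}=U_i .
\]
Then $s(U_\epsilon)=W_n$, and $r(U_{\epsilon0})$, $r(U_{\epsilon1})$ are disjoint subsets of $r(U_\epsilon)$.

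Let $Z=\bigcap_n\bigcup_{\epsilon\in\{0,1\}^n}r(U_\epsilon)$, and let $\pi(z)$ be the sequence whose initial segments $\epsilon$ satisfy $z\in r(U_\epsilon)$. Put $Q_n=\bigcup_{\epsilon\in\{0,1\}^n}U_{\epsilon+\gamma_n}U_\epsilon^{-1}$. Then $Q_nU_\epsilon=U_{\epsilon+\gamma_n}$ for every word $\epsilon$ of length at least $n$, and all the assertions follow.
\end{proof}

We first deal with large fields. This needs two algebraic lemmas.

\begin{lemma}\label{indep}
Let $e_n,q_n$ $(n\geq1)$ be operators on a vector space. Suppose that operators with different indices commute, and that
\begin{equation}\label{rel}
e_n^2=e_n,\qquad q_n^2=1,\qquad q_ne_nq_n=1-e_n .
\end{equation}
If $v_1,\dots,v_p$ are nonzero vectors with $e_nq_nv_i=\lambda_ie_nv_i$ for all large $n$, and the scalars $\lambda_i$ are distinct, then the $v_i$ are linearly independent.
\end{lemma}

\begin{proof}
Use induction on $p$, and fix a large $n$. If $e_nv_i=0$, then $0=e_nq_nv_i=q_n(1-e_n)v_i=q_nv_i$, which is impossible. So the vectors $e_nv_i$ are nonzero, and they satisfy the hypothesis as well. Applying $e_nq_n-\lambda_pe_n$ to a relation $\sum c_iv_i=0$ gives $\sum_{i<p}c_i(\lambda_i-\lambda_p)e_nv_i=0$. Hence $c_i=0$ for $i<p$, and then $c_p=0$.
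\end{proof}

Let $k$ be a countable field and $B$ a unital $k$-algebra. Write $B_L=B\otimes_kL$ for an extension field $L$. Fix a family of pairs $(a_i,b_i)$ of elements of $B$. A nonzero vector $v$ of a $B_L$-module has \emph{weight} $\lambda\in L$ if $a_iv=\lambda b_iv$ for all $i$. Passing to a field larger than the dimension of a module, as we do next, is a device of Amitsur \cite{Am}.

\begin{lemma}\label{field}
Assume the following.
\begin{enumerate}
\item[(a)] In every $B_L$-module, vectors of distinct weights are linearly independent.
\item[(b)] For an indeterminate $t$, some $B_{k(t)}$-module $P$ of dimension at most $\cc$ contains a vector $m$ of weight $t$.
\end{enumerate}
If $K\supseteq k$ and $|K|\geq\cc$, then $B_K$ has at least $|K|$ pairwise non-isomorphic simple modules, each containing a vector of nonzero weight.
\end{lemma}

\begin{proof}
We may assume that $m$ generates $P$. For a set $T$ of indeterminates containing $t$, put $P(T)=P\otimes_{k(t)}k(T)$. Take $T'$ with $|T'|>\cc$, and a maximal submodule $R'$ of the cyclic module $P(T')$. A basis of $R'$ has at most $\cc$ vectors, each involving finitely many indeterminates. So there is $T_0\subseteq T'$, with $t\in T_0$ and $|T_0|=\cc$, such that $R=R'\cap P(T_0)$ spans $R'$. Put $N=P(T_0)/R$, and $N(T)=N\otimes_{k(T_0)}k(T)$ for any set of indeterminates $T\supseteq T_0$. Each $N(T)$ is generated by the image of $m$, and $N(T')$ is simple.

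We claim that every $N(T)$ is simple. A nonzero $z\in N(T)$ lies in some $N(T_1)$ with $T_0\subseteq T_1\subseteq T$ and $T_1\setminus T_0$ finite. After renaming indeterminates we may regard $T_1$ as a subset of $T'$. Then $m=bz$ for some $b\in B_{k(T')}$. Applying a $k(T_1)$-linear projection $k(T')\to k(T_1)$, we may take $b\in B_{k(T_1)}$. This proves the claim.

Next, if $T\setminus T_0$ is infinite, no $t'\in T\setminus T_0$ is a weight in $N(T)$. A vector of weight $t'$ would lie in $N_0\otimes k(T)$ for a finite-dimensional subspace $N_0$ of $N$. The permutations of $T\setminus T_0$ act semilinearly on $N(T)$, commute with $B$ and preserve $N_0\otimes k(T)$. That finite-dimensional space would then contain vectors of infinitely many weights, contrary to (a).

Now let $T$ be a transcendence basis of $K$ over $k$. As $|T|=|K|$, we can partition $T$ into $|K|$ sets $T_\xi$ of cardinality $\cc$. Identifying $T_0$ with $T_\xi$ gives a simple $B_{k(T)}$-module $N_\xi$ that has a weight in $T_\xi$ and none in $T\setminus T_\xi$. The $N_\xi$ are therefore pairwise non-isomorphic.

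Let $S_\xi$ be a simple quotient of the cyclic $B_K$-module $N_\xi\otimes_{k(T)}K$. Over $B_{k(T)}$ it is a direct sum of copies of $N_\xi$, so the $S_\xi$ are pairwise non-isomorphic. The image of $m$ in $S_\xi$ has a transcendental weight.
\end{proof}

The groupoid $G$ can be arbitrarily large. The point of the next proof is that a module as in (b) exists nevertheless.

\begin{proposition}\label{large}
If $|K|\geq\cc$ and $G$ has a non-discrete orbit, then $\nu(A)\geq|K|$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dyadic} with $H=G$, and let $F$ be a minimal nonempty closed $\Delta$-invariant subset of $Z$. It is the closure of a $\Delta$-orbit, so it is separable. Let $k$ be the prime field of $K$, and put $B=A_k(G_F)$. Let $q_n$ and $e_n$ be the characteristic functions of $(Q_n)_F$ and of $\{x\in F:\pi_n(x)=1\}$. They satisfy the relations of Lemma \ref{indep}. Define weights by the pairs $(e_nq_n,e_n)$. Then condition (a) of Lemma \ref{field} holds.

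To verify (b), call a continuous map $\varphi$ from a clopen subset of $F$ to $\Xi$ a \emph{chart}. A chart is determined by its restriction to a fixed countable dense subset of $F$, so there are at most $\cc$ charts. Let $Y$ be the set of germs $[\varphi,x]$ of charts at points $x\in F$. The groupoid $G_F$ acts on $Y$: an arrow $g$ in a bisection $U$ of $G_F$ sends $[\varphi,s(g)]$ to $[\varphi\circ U^{-1},r(g)]$. So the functions $Y\to k(t)$ form a $B_{k(t)}$-module under
\[
(bf)([\varphi,x])=\sum_{r(g)=x}b(g)\,f(g^{-1}[\varphi,x]).
\]
For $\xi\in\Xi$ and $\delta\in\Delta$, let $d(\xi,\delta)=\sum_n\big((\xi+\delta)_n-\xi_n\big)$, where the digits are read as the integers $0$ and $1$. For a chart $\varphi$, define
\[
f_\varphi([\varphi+\delta,x])=t^{\,d(\varphi(x),\delta)}\qquad(x\in\operatorname{dom}\varphi,\ \delta\in\Delta),
\]
and let $f_\varphi$ vanish on all other germs. This is well defined because the germ $[\varphi+\delta,x]$ determines $\delta$.

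For each bisection $U$ of $G_F$ we have $1_Uf_\varphi=f_{\varphi\circ U^{-1}}$. Hence the $f_\varphi$ span a submodule $P$ of dimension at most $\cc$. Write $\pi$ also for its restriction to $F$. Then $q_nf_\pi=f_{\pi+\gamma_n}$. When $\xi_n=1$ we have $d(\xi+\gamma_n,\delta+\gamma_n)=d(\xi,\delta)+1$. Therefore $e_nq_nf_\pi=te_nf_\pi$ for all $n$, which proves (b).

Lemma \ref{field} gives $|K|$ pairwise non-isomorphic simple $A_K(G_F)$-modules, each containing a vector $v$ of some weight $\lambda\neq0$. By \eqref{rel},
\[
q_nv=\big(\lambda e_n+\lambda^{-1}(1-e_n)\big)v .
\]
So $\supp v$ is $\Delta$-invariant, and it equals $F$ by minimality. These modules thus have full support, and Proposition \ref{induce} completes the proof.
\end{proof}

We now turn to arbitrary fields.

\begin{proposition}\label{supra}
Let $K$ be any field, and let $H\supseteq X$ be an open supramenable subgroupoid of countable index in $G$. If $H$ has a non-discrete orbit, then $A$ is not CIRT.
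\end{proposition}

\begin{proof}
Apply Lemma \ref{dyadic} to $H$. Each $\delta\in\Delta$ acts on $Z$ through a bisection of $H$, and we use the same letter for that bisection. For $I\subseteq\mathbb{N}$, let $\Delta_I$ be the subgroup generated by the $\gamma_n$ with $n\in I$.

A \emph{system} is a pair $(I,F)$ with $I$ infinite and $F$ a minimal nonempty closed $\Delta_I$-invariant subset of $Z$. For a system, the simple module $M_F$ is defined, and $\pi_n$ is constant on $F$ whenever $n\notin I$. Write $(J,F')\preceq(I,F)$ if $J\setminus I$ is finite and $F'$ is covered by finitely many sets $\delta F$ with $\delta\in\Delta$. This relation is transitive.

\smallskip
\emph{Step 1. If $(J,F')\preceq(I,F)$ and $I\setminus J$ is infinite, then $F$ and $F'$ are not $H$-equivalent.}

Suppose that $V\subseteq H$ matches $F$ with $F'$ and $V(F)\neq\emptyset$. Some $\delta F$ contains a nonempty open subset of $V(F)$. Shrinking $V$ and replacing it by $\delta V$, we may assume that $\emptyset\neq V(F)\subseteq F\cap\delta F'$. For $n\notin J$, the function $\pi_n$ is constant on $\delta F'$. Hence the sets $\gamma_nV(F)$, $n\in I\setminus J$, are pairwise disjoint subsets of $F$.

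By minimality, $F$ has a clopen partition $C_1,\dots,C_p$ with $\delta_jC_j\subseteq s(V)$ for suitable $\delta_j\in\Delta_I$. Choose distinct numbers $n(i,j)\in I\setminus J$ for $i=0,1$ and $1\leq j\leq p$. The $2p$ maps $\gamma_{n(i,j)}V\delta_j:C_j\to F$ have disjoint images. Disjoint compact subsets of $X$ have disjoint compact open neighbourhoods. So, for each $i$, suitable restrictions of the bisections $\gamma_{n(i,j)}V\delta_j$ combine into a single bisection $V_i\subseteq H$ inducing these maps. Thus $F$ is paradoxical, a contradiction.

\smallskip
\emph{Step 2. If $A$ is CIRT, the systems can be divided into countably many families $\mathcal{F}_1,\mathcal{F}_2,\dots$, within each of which any two of the sets $F$ are $H$-equivalent.}

Choose countably many systems $(I^j,F^j)$ such that every $M_F$ is isomorphic to some $M_{F^j}$, and fix points $y_j\in F^j$. For a system $(I,F)$, Proposition \ref{induce} gives an index $j$ and a bisection $V$ that matches $F^j$ with $F$ and has $V(F^j)\neq\emptyset$. Composing $V$ with an element of $\Delta_{I^j}$, we may assume that $y_j\in s(V)$. Let $g\in V$ have source $y_j$, and give $(I,F)$ the label $(j,Hg)$. There are countably many labels.

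Suppose that $(I',F')$ receives the same label through $V'$ and $g'$. Then $g'g^{-1}$ lies in the open set $H\cap V'V^{-1}$. A bisection around $g'g^{-1}$ inside this set shows that $F$ and $F'$ are $H$-equivalent.

\smallskip
\emph{Step 3. No such division exists.}

Start with any system $(I_0,F_0)$. We construct systems $(I_n,F_n)$ with $I_n\subseteq I_{n-1}$ and $F_n\subseteq F_{n-1}$ such that no member of $\mathcal{F}_n$ lies below $(I_n,F_n)$. If no member of $\mathcal{F}_n$ lies below $(I_{n-1},F_{n-1})$, keep that system.

Otherwise let $(J,F')$ be such a member, and choose $\delta$ with $F_{n-1}\cap\delta F'\neq\emptyset$. Take an infinite set $I_n\subseteq I_{n-1}\cap J$ with $J\setminus I_n$ infinite. Since $\Delta$ is abelian, $F_{n-1}\cap\delta F'$ is $\Delta_{I_n}$-invariant. Let $F_n$ be a minimal nonempty closed $\Delta_{I_n}$-invariant subset of it. Any system $(J',F'')\preceq(I_n,F_n)$ lies below $(J,F')$ and has $J\setminus J'$ infinite. By Step 1 it does not belong to $\mathcal{F}_n$.

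Finally, choose $y\in\bigcap_nF_n$ and an infinite set $I$ such that every $I\setminus I_n$ is finite. Choose a system $(I,F)$ with $F\subseteq\overline{\Delta_Iy}$. Since $\overline{\Delta_Iy}\subseteq\Delta_{I\setminus I_n}F_n$, this system lies below every $(I_n,F_n)$. So it belongs to none of the families.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{main}
Let $G$ be an arbitrary ample groupoid with unit space $X$, and let $K$ be a field. Suppose that $|K|\geq\cc$ or that $G$ satisfies Condition (S). Then the following are equivalent:
\begin{enumerate}
\item[(i)] $A=A_K(G)$ is CIRT;
\item[(ii)] $X$ is scattered, $G$ has countably many orbits, and $KG_x^x$ is CIRT for every $x\in X$;
\item[(iii)] $A$ has a smooth chain of ideals $(*)$, with $\tau$ countable, in which every $I_{\alpha+1}/I_\alpha$ is a direct sum of countably many rings $M_\Lambda(K\Gamma)$, where $\Lambda$ is a set and $\Gamma$ is a group with $K\Gamma$ CIRT.
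\end{enumerate}
When these hold, the chain can be chosen to have exactly one summand $M_{\mathcal{O}}(KG_x^x)$ for each orbit $\mathcal{O}$, where $x\in\mathcal{O}$. Moreover, summing over orbit representatives,
\begin{equation}\label{count}
\nu(A)=\sum_x\nu(KG_x^x).
\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Corollary \ref{lower}, it remains only to show that $X$ is scattered. Put $H=G$ if $|K|\geq\cc$, and otherwise take $H$ from Condition (S). Each $G$-orbit is a countable union of $H$-orbits, so $H$ has countably many orbits. These are all discrete, by Proposition \ref{large} or \ref{supra}.

Suppose that a nonempty closed set $Y\subseteq X$ has no isolated points. Then every discrete subset of $Y$ is nowhere dense in $Y$. So $Y$ is a countable union of nowhere dense sets, contrary to Baire's theorem.

(ii)$\Rightarrow$(iii). For $a\in A$, the set $\sigma(a)=s(\{g:a(g)\neq0\})$ is compact. It clearly lies in a compact set. To see that it is closed, suppose that $a=\sum c_i1_{U_i}$ vanishes on $s^{-1}(x)$. Choose a neighbourhood $W$ of $x$ that misses every $s(U_i)$ not containing $x$, and over which any two $U_i$ sharing an arrow with source $x$ coincide. Then $a$ vanishes on $s^{-1}(W)$.

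Let $X_\alpha$ be the $\alpha$-th Cantor--Bendixson derivative of $X$. It is closed and invariant. Let $\tau$ be the least ordinal with $X_\tau=\emptyset$. The sets $D_\alpha=X_\alpha\setminus X_{\alpha+1}$, $\alpha<\tau$, are nonempty, discrete and invariant, so $\tau$ is countable. The ideals
\[
I_\alpha=\{a\in A:\sigma(a)\cap X_\alpha=\emptyset\}
\]
form a chain from $0$ to $A$, and it is smooth because each $\sigma(a)$ is compact.

If $a\in I_{\alpha+1}$, then $\sigma(a)\cap X_\alpha$ is a compact subset of $D_\alpha$, hence finite. Restriction to $s^{-1}(D_\alpha)$ is therefore a homomorphism, with kernel $I_\alpha$, from $I_{\alpha+1}$ to the algebra of finitely supported functions on the groupoid $s^{-1}(D_\alpha)$. It is onto, since each $g$ in this groupoid lies in a bisection $U$ with $s(U)\cap X_\alpha=\{s(g)\}$. That algebra is the direct sum of the rings $M_{\mathcal{O}}(KG_x^x)$ over the orbits $\mathcal{O}\subseteq D_\alpha$.

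(iii)$\Rightarrow$(i). We argue as in \cite{AR}. For a simple module $S$, the least $\beta$ with $I_\beta S\neq0$ is a successor $\alpha+1$. Then $I_{\alpha+1}v=S$ for every nonzero $v\in S$. So $S$ is a simple module over $I_{\alpha+1}/I_\alpha$, and this structure determines the action of $A$. A simple module over a direct sum of rings $M_\Lambda(K\Gamma)$ is a simple module over one summand, and $\nu(M_\Lambda(K\Gamma))=\nu(K\Gamma)$. Hence $\nu(A)$ is at most the sum of the cardinals $\nu(K\Gamma)$, which is countable.

Applied to the chain constructed above, this bound and Corollary \ref{lower} give \eqref{count}.
\end{proof}

\begin{remark}
Whenever $X$ is scattered, the same proof gives the chain (of some ordinal length) and formula \eqref{count}, for all $G$ and $K$. If $|K|\geq\cc$ and $X$ is not scattered, then $\nu(A)\geq\cc$. This follows from Proposition \ref{large} if some orbit is not discrete. Otherwise it follows from Corollary \ref{lower} and Gruenhage's theorem \cite{Gr} that a nonempty compact Hausdorff space without isolated points is not a union of fewer than $\cc$ discrete subspaces. The bound $\cc$ is attained when $G=X$ is the Cantor set.
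\end{remark}

\section{Steinberg algebras of finite irreducible representation type}

The characterization in \cite{AR} of Leavitt path algebras with finitely many simple modules extends in the same way.

\begin{theorem}\label{finite}
Suppose that $|K|\geq\cc$ or that $G$ satisfies Condition (S). Then $\nu(A)$ is finite if and only if $X$ is scattered, $G$ has finitely many orbits, and every $\nu(KG_x^x)$ is finite. If all the algebras $KG_x^x$ are semisimple artinian, this holds if and only if $A$ is a semi-artinian von Neumann regular ring with finitely many ideals.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{main} and \eqref{count}. Suppose that its conditions hold and that the $KG_x^x$ are semisimple artinian. Then $(*)$ refines to a finite chain of ideals with factors $M_\Lambda(D)$, where $D$ is a division ring. So $A$ is semi-artinian and regular. Its lattice of ideals has finite length and, by regularity, is distributive. Hence it is finite.

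Conversely, a primitive quotient of a semi-artinian ring has a minimal left ideal, and so it has only one faithful simple module. Thus finitely many ideals allow only finitely many simple modules.
\end{proof}

\section{Equivalent conditions over the complex field}

Theorem \ref{main} reduces the question to group algebras. Lemma \ref{field} also applies to these when the group is not too large.

\begin{proposition}\label{groups}
If $\Gamma$ is an infinite group with $|\Gamma|\leq\cc$, then $\nu(\mathbb{C}\Gamma)\geq\cc$.
\end{proposition}

\begin{proof}
Let $k=\overline{\mathbb{Q}}$ and $B=k\Gamma$.

\emph{Case 1: $\Gamma$ is not locally finite.} Let $\Sigma$ be a finite symmetric set, containing $1$, that generates an infinite subgroup. Put $a=\sum_{g\in\Sigma}g$. The support of $a^n$ is $\Sigma^n$, and these sets grow without bound.

Suppose that $b(a-t)=1$ with $b\in k(t)\Gamma$. In $B((t^{-1}))$ we would have $b=-\sum_{n\geq0}a^nt^{-n-1}$, which is impossible because $b$ has finite support in $\Gamma$. So $P=k(t)\Gamma/k(t)\Gamma(a-t)$ is nonzero. Lemma \ref{field} now applies with the single pair $(a,1)$, whose weights are the eigenvalues of $a$.

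\emph{Case 2: $\Gamma$ is locally finite and $eBe$ is commutative for some idempotent $e\neq0$.} The algebra $eBe$ is spanned by its idempotents. A minimal one would be primitive in $k\Phi$ for all sufficiently large finite subgroups $\Phi$. Its coefficient at $1$ would then be $d/|\Phi|$ with $1\leq d\leq|\Phi|^{1/2}$, which is impossible as $|\Phi|$ grows.

So the Boolean algebra of idempotents of $eBe$ is atomless, and $e\mathbb{C}\Gamma e$ has at least $\cc$ characters. Each of them is afforded by $eS$ for some simple $\mathbb{C}\Gamma$-module $S$.

\emph{Case 3: $\Gamma$ is locally finite and no nonzero corner of $B$ is commutative.} Every nonzero corner then contains a set of $2\times2$ matrix units $(f_{ij})$. Put $w_0=1$, choose such a set in $w_{n-1}Bw_{n-1}$, and let $w_n=f_{11}$, $u_n=f_{21}$ and $u_n'=f_{12}$. Form products $u_\epsilon$ as in Lemma \ref{dyadic}, and form $u'_\epsilon$ from the $w_i$ and $u_i'$ in the reverse order. Summing over $\epsilon\in\{0,1\}^n$, put
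\[
z_n=\sum u_\epsilon u'_\epsilon,\qquad e_n=\sum\epsilon_nu_\epsilon u'_\epsilon,\qquad q_n=\sum u_{\epsilon+\gamma_n}u'_\epsilon .
\]
For every word $\epsilon$ of length at least $n$ we have $z_nu_\epsilon=u_\epsilon$, $e_nu_\epsilon=\epsilon_nu_\epsilon$ and $q_nu_\epsilon=u_{\epsilon+\gamma_n}$. So in any module the $e_n$ and $q_n$ act on the space of vectors fixed by all the $z_n$, and there they satisfy the relations of Lemma \ref{indep}. Thus condition (a) of Lemma \ref{field} holds for the pairs $(1-z_n,0)$ and $(e_nq_n,e_n)$.

The elements $1-z_n$ and $e_nq_n-te_n$ with $n\leq l$ annihilate the nonzero element $\sum_{\epsilon\in\{0,1\}^l}t^{-(\epsilon_1+\cdots+\epsilon_l)}u_\epsilon$ from the left. Hence all of them together generate a proper left ideal of $k(t)\Gamma$. The quotient by this ideal gives (b).
\end{proof}

Combining this with Theorems \ref{main} and \ref{finite} and Maschke's theorem gives the following.

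\begin{theorem}\label{complex}
Let $G$ be an ample groupoid whose isotropy groups have cardinality at most $\cc$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A_{\mathbb{C}}(G)$ is CIRT;
\item[(ii)] $X$ is scattered, $G$ has countably many orbits, and all isotropy groups are finite;
\item[(iii)] $A_{\mathbb{C}}(G)$ has a smooth chain of ideals, of countable length, whose factors are countable direct sums of rings $M_\Lambda(\mathbb{C})$.
\end{enumerate}
Moreover, $A_{\mathbb{C}}(G)$ has finitely many simple modules if and only if it is a semi-artinian von Neumann regular ring with finitely many ideals.
\end{theorem}

We do not know whether Proposition \ref{groups} holds for groups with more than $\cc$ elements. Theorem \ref{main} does not depend on this.

\section{Examples}

We begin with a way of verifying Condition (S).

\begin{lemma}\label{union}
A directed union of open subgroupoids with discrete orbits is supramenable.
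\end{lemma}

\begin{proof}
Suppose that $V_0,V_1$ make $F$ paradoxical. By compactness they lie in one of the given subgroupoids, say $H'$. Choose a minimal nonempty closed set $F_0\subseteq F$ that is mapped into itself by $V_0$ and $V_1$, and let $x\in F_0$.

For $i=0,1$, the images of $V_i(x)$ under words in $V_0,V_1$ are dense in $F_0$. They lie in the discrete $H'$-orbit of $x$, so one of them is $x$. Thus $x$ is fixed by a word $w_0$ ending in $V_0$ and by a word $w_1$ ending in $V_1$. Then $w_0w_1$ and $w_1w_0$ are distinct words of equal length that fix $x$. This is impossible, since such words map $F$ to disjoint sets.
\end{proof}

\begin{example}[Graphs]
Let $E$ be any graph. Its groupoid $G_E$ consists of the triples $(x,m-n,y)$, where $x,y$ are boundary paths with $\sigma^mx=\sigma^ny$ and $\sigma$ is the shift. There is a graded isomorphism $L_K(E)\cong A_K(G_E)$; see \cite{Ri}.

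The triples $(x,0,y)$ form an open subgroupoid $H$ of countable index. It is the union of the open subgroupoids $H_n$ defined by requiring $\sigma^mx=\sigma^my$ for some $m\leq n$. The paths in an $H_n$-orbit have a common length $l\leq\infty$ and are determined by their initial segments of length $\min(n,l)$. So these orbits are discrete, and $G_E$ satisfies (S) by Lemma \ref{union}.

The isotropy groups are trivial or $\mathbb{Z}$, and $\mathbb{Z}$ occurs exactly when $E$ has a cycle. The ring $K[x,x^{-1}]$ is CIRT exactly when $K$ is countable. The ideals $I_\alpha$ constructed in Theorem \ref{main} are graded. We thus recover the main theorem of \cite{AR}, over every field.
\end{example}

\begin{example}[Higher-rank graphs]
The same argument, with $n\in\mathbb{N}^d$, shows that the boundary path groupoid of a finitely aligned graph of rank $d$ satisfies (S). Its Steinberg algebra is the Kumjian--Pask algebra \cite{CP}, and its isotropy groups are subgroups of $\mathbb{Z}^d$.

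This algebra is therefore CIRT if and only if it has a chain $(*)$ whose factors are countable direct sums of matrix rings over rings $K[x_1^{\pm1},\dots,x_l^{\pm1}]$, $0\leq l\leq d$, with $K$ countable if some $l>0$ occurs.
\end{example}

\begin{example}[Group actions]
Let a discrete group $\Gamma$ act on a locally compact, Hausdorff, totally disconnected space $X$. If a compact set $F$ is paradoxical for the transformation groupoid and $x\in F$, then $\{g:gx\in F\}$ is a paradoxical subset of $\Gamma$. Hence (S) holds whenever $\Gamma$ has a supramenable subgroup of countable index. Abelian, nilpotent and locally finite groups of any cardinality are supramenable \cite{Rb}.

Now let any group act freely and transitively on an infinite compact space $X$ of this kind. For instance, an infinite profinite group, made discrete, acts on itself in this way. There is one orbit and the isotropy is trivial, so induction from isotropy groups yields a single simple module. Nevertheless, the Steinberg algebra has at least $|K|$ simple modules when $|K|\geq\cc$. If the group is supramenable, it has uncountably many over every field. In particular, scatteredness cannot be omitted from Theorem \ref{main}(ii).
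\end{example}

\begin{example}[Inverse semigroups]
For an inverse semigroup $S$, the algebra $KS$ is the Steinberg algebra of the universal groupoid of $S$, whose units are the filters of idempotents \cite{S1}. So Theorem \ref{main} applies to $\mathbb{C}S$ for every $S$. If $|S|\leq\cc$, the isotropy groups have at most $\cc$ elements. By Theorem \ref{complex}, $\mathbb{C}S$ is then CIRT if and only if the space of filters is scattered and has countably many orbits, all with finite isotropy.
\end{example}

\end{document}
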